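\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{proposition}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
\textbf{Simple noncommutative Jordan superalgebras of arbitrary dimension}
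\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We classify the simple noncommutative Jordan superalgebras of arbitrary dimension over a field of characteristic $\neq 2,3$, modulo those that are supercommutative or have an associative symmetrized product. Over its centroid, every other simple superalgebra is quasiassociative, quadratic, a form of $D_t(\alpha,\beta,\gamma)$ or $K_3(\alpha,\beta,\gamma)$, or a twisted Kantor double with a standard bracket. We assume neither a unit nor idempotents, and we use no classification of simple Jordan superalgebras.

\section{Introduction}

The variety of noncommutative Jordan algebras, which goes back to Albert \cite{Alb}, contains all associative, alternative, Jordan and anticommutative algebras. Its simple members were studied under finiteness conditions, or in the presence of idempotents, by Schafer \cite{Sch}, Kokoris \cite{Kok} and McCrimmon \cite{McC}. Skosyrskii \cite{Sk} dispensed with these conditions in his work on strongly prime noncommutative Jordan algebras.

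For superalgebras the theory has been developed in finite dimension. The simple Jordan superalgebras were found by Kac \cite{Kac} and Kantor \cite{Kan} in characteristic $0$, and by Racine, Mart\'inez and Zelmanov \cite{RZ,MZ} in positive characteristic. Pozhidaev and Shestakov \cite{PS1,PS2,PS3} classified the central simple finite-dimensional noncommutative Jordan superalgebras. In the main case, that of degree two, they prove that the symmetrized superalgebra is simple and then compute the Poisson brackets on each simple Jordan superalgebra in turn. Their list was the starting point for the study of derivations and automorphisms in \cite{KLP}, and of representations in Popov's paper \cite{Pop}.

This method does not carry over to infinite dimension. A simple superalgebra may have no idempotents, and the list of simple Jordan superalgebras is the subject of a conjecture of Cantarini and Kac \cite{CK}; see Shestakov and Zelmanov \cite{SZ} for recent progress on it. As far as we know, no classification of simple noncommutative Jordan superalgebras was available beyond finite dimension.

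In this article we obtain such a classification in characteristic $\neq2,3$ (Theorem \ref{main}). Let $U$ be a simple noncommutative Jordan superalgebra which is not supercommutative, and suppose that its symmetrized superalgebra $U^{(+)}$ is not associative. We prove that $U^{(+)}$ is simple and that $U$ belongs to one of four families:
\begin{itemize}
\item the quasiassociative superalgebras;
\item the quadratic superalgebras $U(V,f,\star)$;
\item the forms of $D_t(\alpha,\beta,\gamma)$ and $K_3(\alpha,\beta,\gamma)$;
\item the twisted Kantor doubles with a standard bracket.
\end{itemize}
The two excluded classes consist of the simple Jordan and the simple generic Poisson superalgebras. The result concerns superalgebras with nonzero odd part; for algebras we claim nothing beyond \cite{Sk}.

The main new tool is a Clifford-type structure on the space of skew-symmetric polyderivations of a Jordan superalgebra, which replaces the Peirce decomposition. We also borrow several ideas. Expanding a bracket of two products in two ways is the basis of the theorem of Farkas and Letzter \cite{FL} on prime associative algebras. Lemma \ref{herstein} adapts Herstein's argument on subrings that are Lie ideals \cite{Her}. The filtration arguments in Proposition \ref{double} and Lemma \ref{nonnil} are modelled on the theory of differentiably simple rings \cite{Pos}. Doubles built on projective modules appear in the work of Zhelyabin and Shestakov \cite{ZS}.

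The paper has the following plan. Section 2 contains definitions and examples. In section 3 we characterize the twisted Kantor doubles and prove that $U^{(+)}$ is simple. In section 4 we find all brackets on these doubles. Sections 5 and 6 deal with polyderivations, and in section 7 we complete the classification.

\section{Preliminaries}

\subsection{Notations and defining identities}
The ground field $\F$ has characteristic $\neq2,3$. Subspaces, ideals and submodules are graded, $p(a)$ is the parity of $a$, and operators act on the left. A superalgebra is \emph{simple} if its product is nonzero and it has no proper nonzero ideals. Nil superalgebras are not excluded.

We write identities as for ordinary algebras. Their variables range over the even part of $G\otimes J$, where $J$ is the superalgebra in question and $G$ is the Grassmann algebra of countable rank. An odd map is first multiplied by an odd element of $G$. Linearization and the rule of signs then give the identity for homogeneous elements of $J$.

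Let $J$ be a Jordan superalgebra and $L_a$ the multiplication by $a$. The operators $D(a,b)=[L_a,L_b]$ are derivations, and they span an ideal $\Inn J$ of $\Der J$. We have (see \cite{Jac})
\begin{gather}
D(a,b)c+D(b,c)a+D(c,a)b=0,\label{cyc}\\
D(ab,c)=D(a,bc)+D(b,ac),\label{prod}\\
y(xw)=(yx)w+D(y,w)x,\label{move}\\
2L_a^3-3L_{a^2}L_a+L_{a^3}=0.\label{cube}
\end{gather}
Put $T=D(J,J)J$; this is the span of the associators. The \emph{center} is $Z(J)=\{z\mid D(z,J)=0\}$, and the \emph{centroid} $\Gamma(J)$ consists of the operators that supercommute with all $L_a$.

If $J$ is simple, then $\Gamma(J)$ is a purely even field. In this case either $Z(J)=0$, or $J$ is unital and $Z(J)=\Gamma(J)1$. We call $J$ \emph{central} if $\Gamma(J)=\F$. By the density theorem, central simplicity is preserved by extensions of scalars. We also need Amitsur's trick.

\begin{Lem}\label{amitsur}
Let $\F$ be algebraically closed and let $M$ be an irreducible supermodule with $\dim M<|\F|$. Then every even endomorphism $\mu$ of $M$ is a scalar.
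\end{Lem}
\begin{proof}
Otherwise $M$ is a vector space over the rational function field $\F(\mu)$, in which the elements $(\mu-\alpha)^{-1}$, $\alpha\in\F$, are linearly independent.
\end{proof}

\subsection{Poisson brackets}
A \emph{bracket} on $J$ is a superskew-symmetric bilinear map $\rho\colon J\times J\to J$ which is a derivation in each argument. The even brackets are the generic Poisson brackets. Expanding $\rho(a^2,b^2)$ in two ways, we get
\begin{equation}\label{basic}
D(a,b)\rho(a,b)=0.
\end{equation}

A superalgebra $(U,\cdot)$ is \emph{noncommutative Jordan} if its Grassmann envelope is flexible and satisfies the Jordan identity. Write
\[a\cdot b=ab+\{a,b\},\]
where $ab$ is supersymmetric and $\{a,b\}$ is superskew-symmetric. The product $ab$ defines the \emph{symmetrized superalgebra} $U^{(+)}$. We use the following description throughout.

\begin{Lem}[\cite{PS1,PS2}]
$U$ is noncommutative Jordan if and only if $J=U^{(+)}$ is Jordan and $\{\,,\}$ is a bracket on $J$.
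\end{Lem}

Put $\delta_a=\{a,\cdot\}$. The ideals of $U$ are the ideals of $J$ that are invariant under all $\delta_a$.

\subsection{Examples}

\subsubsection{Quasiassociative superalgebras}
The \emph{mutation} $A^{(\lambda)}$ of a superalgebra $(A,*)$ has the product $\lambda\,a*b+(1-\lambda)\,b*a$. A superalgebra is \emph{quasiassociative} if, after an extension of scalars, it is a mutation of an associative superalgebra.

\subsubsection{The superalgebras $U(V,f,\star)$}
Let $f$ be a nondegenerate even supersymmetric form on $V$. The Jordan superalgebra $J(V,f)=\F1\oplus V$ has the product $vw=f(v,w)1$. Let $\star$ be a superanticommutative product on $V$ with $f(u\star v,w)=f(u,v\star w)$. Then $U(V,f,\star)$ is $J(V,f)$ with the bracket $\{v,w\}=v\star w$.

\subsubsection{The superalgebras $D_t(\alpha,\beta,\gamma)$ and $K_3(\alpha,\beta,\gamma)$}
The Jordan superalgebra $D_t$ is spanned by orthogonal idempotents $e_1,e_2$ and odd elements $x,y$, with $e_ix=x/2$, $e_iy=y/2$ and $xy=e_1+te_2$. Put $\tau x=(\alpha-\frac12)x+\beta y$ and $\tau y=\gamma x+(\frac12-\alpha)y$. The superalgebra $D_t(\alpha,\beta,\gamma)$ is $D_t$ with the bracket given, for odd $m,n$, by
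\[\{e_1,e_2\}=0,\qquad \{e_1,m\}=-\{e_2,m\}=\tau m,\qquad \{m,n\}=2(e_1-e_2)\bigl((\tau m)n\bigr).\]
The ideals of $D_0$ and $D_0(\alpha,\beta,\gamma)$ spanned by $e_1,x,y$ are denoted by $K_3$ and $K_3(\alpha,\beta,\gamma)$.

\begin{Lem}[\cite{PS1,PS2}; see {\cite[\S2.6]{Pop}}]\label{small}
If $U^{(+)}$ is $D_t$ or $K_3$, then $U$ is $D_t(\alpha,\beta,\gamma)$ or $K_3(\alpha,\beta,\gamma)$, respectively, for some $\alpha,\beta,\gamma$.
\end{Lem}

\subsubsection{The superalgebras $K(A,E,\kappa)$}
\begin{Def}
A unital Jordan superalgebra $J=A\oplus E$ is a \emph{twisted Kantor double} if $A$ is an associative subalgebra containing $1$, the multiplication makes $E$ a finitely generated projective $A$-module of rank $(0|1)$, and $EE\subseteq A$. A bracket $\kappa$ on $J$ is \emph{standard} if $\kappa(A,J)=0$ and $\kappa(E,E)\subseteq A$.
\end{Def}

If $E=Ax$ is free, then $J$ is the usual Kantor double of a Jordan bracket on $A$. Examples with nonfree $E$ are given in \cite{ZS}. Since $E$ has rank $(0|1)$, every $A$-bilinear map $\kappa\colon E\times E\to A$ is superskew-symmetric and satisfies $\kappa(y,z)z=0$. Hence the standard brackets are exactly these maps, extended by zero. For even $\kappa$ we denote the resulting noncommutative Jordan superalgebra by $K(A,E,\kappa)$. If $E=Ax$, then $\kappa$ is determined by the element $\kappa(x,x)\in A_{\bar0}$, which is arbitrary.

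\section{Simplicity of the symmetrized superalgebra}

In this section $J$ is a nonassociative Jordan superalgebra, and $\fd$ is a Lie superalgebra with $\Inn J\subseteq\fd\subseteq\Der J$. ``Invariant'' means $\fd$-invariant. We assume that $0$ and $J$ are the only invariant ideals. In particular, $J^2=J$ and $J$ has zero annihilator.

\subsection{Triple ideals}
\begin{Def}
A subspace $W\subseteq J$ is a \emph{triple ideal} if $D(W,J)J\subseteq W$. It is \emph{noncentral} if $W\not\subseteq Z(J)$.
\end{Def}

By (\ref{cyc}) a triple ideal is stable under $\Inn J$, and by (\ref{move}) the space $W+JW$ is an ideal. So $J=W+JW$ for every nonzero invariant triple ideal. In particular, $J=T+JT$.

\begin{Lem}\label{skew}
Let $\beta$ be a bilinear map on $J\times J$ with $\beta(c,D(c,u)v)=0$ identically. Then $\beta(J,T)=0$.
\end{Lem}
\begin{proof}
The expression $\beta(c,D(u,v)w)$ vanishes for $c=u$ and for $u=v$. By (\ref{cyc}) it also vanishes for $c=w$. So it is alternating in all four variables, and (\ref{cyc}) says that three times it is zero.
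\end{proof}

\begin{Lem}\label{center}
$1)$ A derivation of $J$ with values in $Z(J)$ is zero.\\
$2)$ For every bracket $\rho$, the centroid $\Gamma(J)$ supercommutes with all $\rho(c,\cdot)$.
\end{Lem}
\begin{proof}
Let $\zeta\colon J\to\Gamma(J)$ be a linear map with $\zeta(c^2)=2\zeta(c)L_c$. Commuting with $L_u$, we get $\zeta(c)D(c,u)=0$. By Lemma \ref{skew}, $\zeta(J)$ annihilates $T$, and hence also $T+JT=J$. Thus $\zeta=0$. For 1) apply this to $\zeta(c)=L_{\partial c}$, where $\partial$ is the derivation. For 2) apply it to $\zeta(c)=[\rho(c,\cdot),\gamma]$, where $\gamma\in\Gamma(J)$.
\end{proof}

\begin{Lem}\label{herstein}
Let $W$ be an invariant triple ideal. If $W$ generates the algebra $J$, then $D(W,J)=\Inn J$ and $T\subseteq W$. Otherwise $D(W,J)W=0$.
\end{Lem}
\begin{proof}
Let $S$ be the subalgebra generated by $W$. By (\ref{prod}), $D(S,J)=D(W,J)$, which gives the first claim. By (\ref{move}), the space $S'=\{s\in S\mid Js\subseteq S\}$ is an invariant ideal. So $S'=0$ if $S\neq J$. For $\partial\in D(W,J)$, $w\in W$ and $x\in J$ we have $x\,\partial w=\partial(xw)-w\,\partial x\in S$. Hence $\partial w\in S'$.
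\end{proof}

\begin{proposition}\label{double}
If $J$ has a noncentral invariant triple ideal $W$ which does not generate $J$, then $J$ is a twisted Kantor double. In particular, $J$ is unital.
\end{proposition}
\begin{proof}
Put
\[\cI=D(W,J)\neq0,\qquad A=\{a\mid\cI a=0\},\qquad I=\cI(J).\]
Then $A$ is an invariant subalgebra, and $I\subseteq W\subseteq A$ by Lemma \ref{herstein}. The space $I$ is a nonzero invariant triple ideal, and $AI\subseteq I$. So $J=I+JI$. By (\ref{prod}),
\[D(a,xi)=D(ai,x)+D(ax,i)\in\cI\qquad(a\in A,\ x\in J,\ i\in I).\]
Thus $D(A,J)\subseteq\cI$, and $D(A,J)$ annihilates $A$. This means that $A$ is associative and $J$ is an $A$-module. The maps in $\cI$ are $A$-linear, so $I=\cI(I+JI)=I^2$ and $J=IJ$.

We now find a unit. For $a\in A$, the commutator of $L_a$ with any $L_y$, or with any element of $\fd$, is $A$-linear. So for an ideal $\fa$ of $A$, all these operators map $\fa^sJ$ into $\fa^{s-1}J$. Take $m$ with $Im\neq0$. The invariant ideal generated by $Im$ is $J$. Hence $m=\sum O_j(i_jm)$, where $i_j\in I$ and each $O_j$ is a product of at most $r$ such operators.

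Since $I=I^{r+1}$, all $i_j$ lie in $\fa^{r+1}$ for some finitely generated ideal $\fa\subseteq I$. Then $m\in\fa^sJ$ implies $m\in\fa^{s+1}J$. So the invariant ideal $\bigcap_s\fa^sJ$ is nonzero, and $J=\fa J$. Applying $\cI$, we get $I\subseteq\fa$. Thus $I=I^2$ is finitely generated, and by Nakayama's lemma it contains an element acting on $I$ as the identity. This element is a unit of $J=IJ$.

Write $1=\sum s_j$, where $s_j=\partial_j(y_j)$ is even and $\partial_j\in\cI$, $y_j\in J$ are homogeneous. For $\partial\in\cI$ we have $2\partial(c)c=\partial(c^2)\in A$. Linearizing, we get $s_jc\equiv\pm\partial_j(c)y_j \pmod A$. So after inverting $s_j$, the module $J/A$ is generated by $y_j$. It is free, because $\partial_j(y_j)$ is invertible. If $y_j$ is even, then $s_jy_j\in A$ and $s_j^2=0$. Hence $J/A$ is locally free of rank $(0|1)$, and so it is finitely generated and projective.

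Choose an $A$-module complement $E$ to $A$. For $y,z\in E$ and $\partial\in\cI$, the element $\partial(yz)=\partial(y)z+y\,\partial(z)$ lies in $A\cap E=0$. Thus $EE\subseteq A$.
\end{proof}

\subsection{The symmetrized superalgebra}

\begin{Th}\label{simple}
Let $U$ be a simple noncommutative Jordan superalgebra such that $J=U^{(+)}$ is not associative. Then $J$ is simple, and $\Gamma(J)$ is the centroid of $U$.
\end{Th}
\begin{proof}
Let $\fd$ be generated by $\Inn J$ and the $\delta_a$. The claim about the centroid is Lemma \ref{center}.

Let $I$ be a nonzero ideal of $J$. The Leibniz rule shows that $I'=I+\{I,J\}$ is an ideal of $J$. We claim that
\begin{equation}\label{TI}
TI'\subseteq I.
\end{equation}
For $a\in I$, a linearization of (\ref{basic}) gives $D(c,u)\{a,c\}=-D(c,a)\{u,c\}\in I$. Replace $a$ by $av$, and use $\{av,c\}\equiv v\{a,c\}\pmod I$. We obtain $\{a,c\}\,D(c,u)v\in I$, and Lemma \ref{skew} gives (\ref{TI}).

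Suppose that $J$ is unital and not simple. Take for $I$ a maximal ideal. It is not an ideal of $U$, so $I'=J$. Then $T\subseteq I$, contradicting $J=T+JT$.

Suppose that $J$ is not unital. Then $Z(J)=0$: for a nonzero homogeneous central $z$, the operator $L_z$ lies in the centroid of $U$, so it is invertible, and $L_z^{-1}z$ is a unit. By Proposition \ref{double}, every nonzero invariant triple ideal generates $J$. In particular $T$ does, so $D(T,J)=\Inn J$ and $T'=(\Inn J)T\neq0$. For $\partial\in\Inn J$ and $t\in T$ we have
\[D(\partial t,x)y=\partial(D(t,x)y)-D(t,\partial x)y-D(t,x)\partial y.\]
All three terms lie in $T'$, the middle one by (\ref{cyc}). So $T'$ is an invariant triple ideal, and Lemma \ref{herstein} gives $T=T'=D(T,J)T$.

It follows that $L_T$ is spanned by the operators $[[L_t,L_x],L_{t'}]$ with $t,t'\in T$. Put $I_0=I$ and $I_{n+1}=I_n'$. If $TI_n\subseteq I$, then by (\ref{TI}) these operators map $I_{n+1}$ into $I$. So $TI_n\subseteq I$ for all $n$. But $\bigcup I_n$ is a nonzero ideal of $U$, whence $TJ\subseteq I$. Therefore $T=D(T,J)T\subseteq I$ and $I=J$.
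\end{proof}

\section{Brackets on twisted Kantor doubles}

\begin{Th}\label{kantor}
Let $J=A\oplus E$ be a central simple nonassociative twisted Kantor double. Then either every bracket on $J$ is standard, or $J$ becomes $D_{-1}$ after an extension of scalars.
\end{Th}
\begin{proof}
The derivations $D(a,y)$, $a\in A$, annihilate $A$, so they are $A$-linear. Hence the product, the derivations and the brackets of $J$ are differential operators over $A$, of order at most two in each argument. For a nonnilpotent $s\in A_{\bar0}$, the $s$-power torsion of $J$ is therefore a proper ideal, and so it is zero.

Invert all such $s$. The above operations extend uniquely to the localization $\tilde J\supseteq J$ and satisfy the same identities there, and $\tilde J$ is simple. The superalgebra $\tilde A$ is local with nil maximal ideal, and $\tilde J=\tilde A\oplus\tilde Ax$ with $x$ odd. If $u\in Z(\tilde J)$, then $\{m\in J\mid um\in J\}$ is a nonzero ideal of $J$. Hence $Z(\tilde J)=\F1$.

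For even $a,b\in G\otimes\tilde A$ put $[a,b]=(ax)(bx)$. This product is skew-symmetric, and is of first order in each argument. Thus
\[[a,b]=\Pi(a,b)+d(a)b-a\,d(b),\]
where $d$ is a derivation and $\Pi$ is a bracket of $\tilde A$. On $\tilde A$ we have $D(x,x)=-2d$ and $D(ax,x)=\Pi(a,\cdot)-2ad$. So if an ideal $\fa$ of $\tilde A$ is stable under $\Inn\tilde J$, then $\fa+\fa x$ is an ideal of $\tilde J$, and $\fa$ is $0$ or $\tilde A$. Moreover,
\begin{equation}\label{nondeg}
\text{some value of $d$ or $\Pi$ is invertible.}
\end{equation}
Indeed, otherwise the maximal ideal of $\tilde A$ is stable and hence zero. Then $d=\Pi=0$, and $J$ is associative.

Let $\cB$ be the space of brackets $\rho$ on $\tilde J$, of either parity, with $\rho(\tilde J,\tilde A)\subseteq\tilde A$. It is stable under $\Inn\tilde J$. For $\rho\in\cB$, the inclusion $\rho(a,bx)\in\tilde A$ gives $\rho(\tilde A,\tilde A)=0$. Put
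\[\xi=\rho(x,\cdot)|_{\tilde A},\qquad \rho(x,x)=c_0+qx,\qquad P(a)=\xi a+qa.\]
The Leibniz rule gives $\rho(cx,a)=c\,\xi a$ and $\rho(cx,ax)=P(ca)x+c_0ca$. Apply the derivation $\rho(cx,\cdot)$ to $(ax)(bx)$ and take the components in $\tilde A$. After making $\xi$ and $q$ even by a Grassmann factor, we get
\[c\,\xi[a,b]=[P(ca),b]+[a,P(cb)].\]
For $a=1$ this reads
\begin{equation}\label{S0}
\Pi(Pc,b)-2P(c)\,db=d(c)\,\xi b+c\,[d,\xi]b.
\end{equation}
Subtract $c$ times the case $c=1$:
\begin{equation}\label{S1}
\Pi(\xi c,b)+q\,\Pi(c,b)=2\xi(c)\,db+d(c)\,\xi b.
\end{equation}
Replace $c$ by $c^2$ in (\ref{S1}) and subtract $2c$ times (\ref{S1}):
\begin{equation}\label{S2}
\xi(c)\,\Pi(c,b)=0.
\end{equation}
We consider two cases.

1) \emph{We have $\xi=0$ for all $\rho\in\cB$.} Then the elements $q$, for all $\rho\in\cB$, generate a stable ideal. If it is nonzero, some $q$ is invertible. In that case (\ref{S1}) gives $\Pi=0$ and (\ref{S0}) gives $d=0$, contrary to (\ref{nondeg}). So all brackets in $\cB$ are standard.

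Let $\kappa$ be the standard bracket with $\kappa(x,x)=1$, and let $\partial\in\Der\tilde J$. The bracket
\[\rho(y,z)=\partial\kappa(y,z)-\kappa(\partial y,z)-\kappa(y,\partial z)\]
satisfies $\rho(y,a)=-\kappa(y,\partial a)\in\tilde A$ for $a\in\tilde A$. So it lies in $\cB$ and is standard, which means that $\partial a\in\tilde A$. Thus all derivations preserve $\tilde A$, and every bracket lies in $\cB$. Hence every bracket on $J$ is standard.

2) \emph{Some $\xi$ is nonzero.} The spaces $\rho(\tilde J,\tilde A)$, $\rho\in\cB$, generate a nonzero stable ideal. So $\xi\theta$ is invertible for some homogeneous $\rho$ and $\theta$. Rescaling $x$, we may assume that $\xi\theta=1$. The linearization of (\ref{S2}) and the skew-symmetry of $\Pi$ give
\[\Pi(a,b)=\pm e\,\xi(a)\xi(b),\qquad e=\Pi(\theta,\theta).\]
Now (\ref{S1}) with $c=\theta$ gives $d=r\xi$, where $r=d\theta$. If $\theta$ is even, then $e=0$, and (\ref{S1}) with $b=c=\theta$ gives $3r=0$. This contradicts (\ref{nondeg}).

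So $\theta$, $\xi$ and $r$ are odd, and $e$ is invertible by (\ref{nondeg}). Then (\ref{S1}) with $b=\theta$ shows that $\xi^2=s\xi$ for some $s\in\tilde A$. Evaluating at $\theta$, we get $\xi^2=0$. The formula $a=\xi(\theta a)+\theta\,\xi a$ now gives $\tilde A=C+C\theta$, where $C=\ker\xi$. Since $d$ and $\Pi$ annihilate $C$, we have $C\subseteq Z(\tilde J)=\F1$.

Thus $J=\tilde J$ has the basis $1,\ u=\theta x,\ \theta,\ x$, with $u^2=\pm e\in\F^*$, $u\theta=0$ and $ux\in\F\theta$. The operator $L_u$ is nilpotent on $J_{\bar1}$, and $L_u^3=u^2L_u$ by (\ref{cube}). So $uJ_{\bar1}=0$. After adjoining $\sqrt{u^2}$, the idempotents $\frac12(1\pm u/\sqrt{u^2})$ identify $J$ with $D_{-1}$.
\end{proof}

\section{Polyderivations}

\subsection{The operators $\iota_a$, $\eps_a$ and $g(a,b)$}
In this subsection $J$ is any Jordan superalgebra. Let $\cA^k$ be the space of superskew-symmetric $k$-linear maps $J^k\to J$; we call $k$ the \emph{arity}. Let $\cP^k\subseteq\cA^k$ consist of the \emph{polyderivations}, the maps which are derivations in each argument. Thus $\cP^0=J$, $\cP^1=\Der J$, and $\cP^2$ is the space of brackets. A derivation $\partial$ acts on $\cA^k$ and $\cP^k$ by
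\[(\partial\phi)(c_1,\dots,c_k)=\partial(\phi(c_1,\dots,c_k))-\sum_i\phi(c_1,\dots,\partial c_i,\dots,c_k).\]
Put $\iota_a\phi=\phi(a,\cdot,\dots,\cdot)$. We regard the elements of $\cA^k$ as supersymmetric maps on $J$ with the parity reversed. Then $\iota_a$ has parity $p(a)+1$, these operators supercommute, and $[\partial,\iota_a]=\iota_{\partial a}$.

A multilinear map which is symmetric in its first two arguments and skew-symmetric in its second and third is zero. This gives the following \emph{cancellation rule}:
\begin{equation}\label{cancel}
\text{if $\phi_b\in\cA^k$ is linear in $b$, $k\geq2$, and $\iota_a\phi_b=\iota_b\phi_a$ for all $a,b$, then $\phi_b=0$.}
\end{equation}

\begin{Lem}\label{eps}
For $\phi\in\cP^k$, $k\geq1$, there is a unique family $\eps_b\phi\in\cA^{k+1}$, linear in $b$, such that
\begin{equation}\label{Deps}
D(a,b)\phi=\iota_a\eps_b\phi-\iota_b\eps_a\phi.
\end{equation}
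If $k\geq2$, then $\eps_b\phi\in\cP^{k+1}$.
\end{Lem}
\begin{proof}
Uniqueness is (\ref{cancel}). Put $F_{a,b}=D(a,b)\phi$. We first show that $F_{a,b}(a,b,\dots)=0$ if $k\geq2$.

Write $D=D(a,b)$ and $m=\phi(a,b,c_3,\dots,c_k)$. Then $Dm=0$ by (\ref{basic}). The derivation $\phi(a,b,\dots,\cdot,\dots)$ annihilates $a$ and $b$, so it commutes with $D$. Hence $\phi(a,b,\dots,Dc_i,\dots)=Dm=0$. The Leibniz rule also gives $\phi(Da,b,\dots)=D(m,b)a$ and $\phi(a,Db,\dots)=D(a,m)b$. By (\ref{cyc}), the sum of these two terms is $Dm=0$. This proves the claim.

Now define
\[2(\eps_b\phi)(a,c,\dots)=F_{a,b}(c,\dots)-F_{c,b}(a,\dots)+F_{a,c}(b,\dots).\]
This expression satisfies (\ref{Deps}) and vanishes for $a=c$. It also vanishes when $c$ equals the next argument, by the linearization of $F_{a,c}(a,c,\dots)=0$ in $a$. So it is skew-symmetric. If $k\geq2$, it is a derivation in the last argument, and hence in each argument.
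\end{proof}

For $w\in\cP^0$ put $\eps_bw=D(w,b)$. Then (\ref{Deps}) holds for $k=0$ by (\ref{cyc}). By uniqueness, $[\partial,\eps_b]=\eps_{\partial b}$. On $\cP^k$, $k\geq1$, define
\[g(c,b)=\iota_c\eps_b+\eps_b\iota_c.\]
This operator maps $\cP^k$ into $\cA^k$, and into $\cP^k$ if $k\geq3$. Commuting (\ref{Deps}) with $\iota_c$, we get
\begin{equation}\label{curv}
\iota_{D(a,b)c}=\iota_ag(c,b)-\iota_bg(c,a)\qquad\text{on }\cP^k,\ k\geq1.
\end{equation}
The definition also gives, for every derivation $\partial$,
\begin{equation}\label{gc}
(g(c,b)\partial)(c)=D(\partial c,b)c.
\end{equation}

\begin{Lem}\label{gcomm}
We have $g(a,b)=g(b,a)$ on $\cP^k$ for $k\geq1$, and $\iota_dg(c,b)=g(c,b)\iota_d$ on $\cP^k$ for $k\geq2$.
\end{Lem}
\begin{proof}
For $\partial\in\cP^1$ we have
\[[D(a,b),\partial]=-D(\partial a,b)-D(a,\partial b)=-\eps_b\iota_a\partial+\eps_a\iota_b\partial.\]
Comparing this with (\ref{Deps}), we see that $g$ is symmetric on $\cP^1$.

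Let $\psi\in\cP^k$, $k\geq2$, and put $H=\iota_a(\iota_dg(c,b)-g(c,b)\iota_d)\psi$. Applying (\ref{curv}) to $\psi$ and to $\iota_d\psi$, we find that $H$ is symmetric in $a,b$. For $k\geq3$ this gives $H=0$ by (\ref{cancel}).

For $k=2$ it suffices to show that $H$ vanishes for $a=d$. That is, we need $\iota_dg(c,b)\partial=0$ for $\partial=\iota_d\psi$. By the symmetry of $g$ on $\cP^1$ we may take $b=c$. Since $\partial d=0$, formulas (\ref{curv}), (\ref{gc}) and (\ref{basic}) give
\[\iota_dg(c,c)\partial=D(\partial c,d)c-\partial(D(c,d)c)=-D(c,d)\psi(d,c)=0.\]
This proves the second claim. The first follows by contracting down to arity one.
\end{proof}

Let $\cM=\bigoplus_{k\geq1}\cM^k$ be spanned by the polyderivations of arity at least three and their iterated contractions of positive arity. By Lemma \ref{gcomm}, $\cM$ is stable under all $g(a,b)$. Since $\eps_b\iota_c=g(c,b)-\iota_c\eps_b$, it is also stable under all $\eps_b$. A \emph{submodule} of $\cM$ is a subspace, graded by arity, which is stable under all $\eps_a$ and $g(a,b)$, and under all $\iota_a$ in arities $\geq2$.

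\subsection{The irreducible submodule}
From here to the end of subsection 7.2, $J$ is central simple and nonassociative, $\F$ is algebraically closed with $|\F|>\max(\aleph_0,\dim J)$, and
\begin{equation}\tag{H}
\text{every noncentral triple ideal generates $J$.}
\end{equation}
The results of section 3 apply with $\fd=\Inn J$. By Proposition \ref{double}, condition (H) can fail only for twisted Kantor doubles.

\begin{Lem}\label{Q}
If $\cP^3\neq0$, then $\Inn J\subseteq\cM^1$, and the submodule $\cQ$ generated by $\Inn J$ is irreducible and stable under $\Der J$.
\end{Lem}
\begin{proof}
Let $\mathcal N$ be a nonzero submodule. Then $\mathcal N^1\neq0$. Put $W=\mathcal N^1(J)$. For $\partial\in\mathcal N^1$ we have
\[D(\partial c,b)=\eps_b\iota_c\partial=g(c,b)\partial-\iota_c\eps_b\partial\in\mathcal N^1.\]
So $W$ is a triple ideal, and it is noncentral by Lemma \ref{center}. By (H) and Lemma \ref{herstein}, $\Inn J=D(W,J)\subseteq\mathcal N^1$. This proves the first two claims. The last one holds because $\Inn J$ is an ideal of $\Der J$.
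\end{proof}

\section{The action of $g(a,b)$ on $\cQ$}

In this section $\cP^3\neq0$. Our goal is to prove that the operators $g(a,b)$ act on $\cQ$ as scalars.

\subsection{Tensorial operators}
Call an operator on $\cM$ \emph{tensorial} if it raises the arity by a fixed $j\geq0$ and supercommutes with all $\iota_a$ in arities $\geq2$. Let $\cH_0$ be the span of the $g(b,c)$, and let $\cH_{j+1}$ be the span of the $[\eps_a,\cH_j]$. Let $I$ be the span of the arity-preserving operators
\begin{equation}\label{zform}
\iota_{c_1}\cdots\iota_{c_j}\eta,\qquad \eta\in\cH_j,\ j\geq1.
\end{equation}

\begin{Lem}\label{tens}
If $y$ is tensorial, then so are $[\eps_a,y]$ and $[\partial,y]$ for $\partial\in\Der J$. The elements of $\cH_j$ and $I$ are tensorial and supercommute with all tensorial operators.
\end{Lem}
\begin{proof}
Commuting (\ref{curv}) with $y$ and using (\ref{cancel}), we get $[y,g(c,b)]=0$ in arities $\geq2$. The same holds in arity one, because $\cM^1$ is spanned by contractions. It follows that $[\eps_a,y]$ is tensorial. For $[\partial,y]$ this is clear.

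If $\eta$ supercommutes with all tensorial operators, then so does $[\eps_a,\eta]$, by the Jacobi identity. This proves the claim for $\cH_j$ by induction, and the claim for $I$ follows.
\end{proof}

We want to show that $\cH_1\cQ=0$. Until Theorem \ref{scalar} we assume the contrary.

\begin{Lem}\label{nonnil}
Some operator $z$ of the form \textup{(\ref{zform})} is not nilpotent on $\cQ$.
\end{Lem}
\begin{proof}
The elements $\iota_{c_1}\cdots\iota_{c_i}\eta\phi$, where $i\geq0$, $\eta\in\cH_j$, $j\geq1$ and $\phi\in\cQ$, span a nonzero submodule. Its component of arity one is $I\cQ^1$. Hence $\cQ^1=I\cQ^1$.

The Lie superalgebra $\cQ^1$ is not abelian. Otherwise the operator
\[[D(u,v),g(b,c)]=\iota_u[\eps_v,g(b,c)]-\iota_v[\eps_u,g(b,c)]\]
would vanish on $\cQ^1$. By (\ref{cancel}), $\cH_1$ would then annihilate $\cQ^1$ and, being tensorial, all of $\cQ$.

Choose a homogeneous $m\in\cQ^1$ with $[\cQ^1,m]\neq0$. By irreducibility,
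\[m=\sum O_i[x_i,m],\]
where $x_i\in\cQ^1$ and each $O_i$ is a product of at most $r$ operators $\iota,\eps,g$. Put $n=r+3$. There is a finite set $I_0$ of homogeneous operators (\ref{zform}) such that all $x_i$ lie in $I_0^n\cQ^1$.

Let $\cQ_s$ be the span of $I_0^s\cQ$. The operators $\iota$ and $g$ preserve $\cQ_s$. By Lemma \ref{tens}, the operators $\eps_a$ and the derivations of $J$ map $\cQ_s$ into $\cQ_{s-1}$. In particular, $[x_i,\cQ^1]\subseteq\cQ_{n-1}$. So for $z\in I_0$ the tensorial operator $[x_i,z]$ maps $\cQ^1$ into $\cQ_{n-1}$. Consequently
\[[x_i,I_0^s\cQ^1]\subseteq\cQ_{n+s-2}.\]
Thus $m\in\cQ_s$ implies $m\in\cQ_{s+1}$, and $\cQ_s\neq0$ for all $s$. The finitely many elements of $I_0$ supercommute, so one of them is not nilpotent.
\end{proof}

\subsection{The superalgebra $\cC$}
Identify two operators on $\cQ$ if they agree in all sufficiently large arities. Let $\cC$ be the unital superalgebra generated by the classes $\hat a$ of the $\iota_a$ and by the classes of the $\cH_j$. It is supercommutative, and the rule (\ref{cancel}) holds in it. The operators $\eps_c$ and the derivations of $J$ act on $\cC$ as derivations, by taking supercommutators. By (\ref{Deps}) and (\ref{curv}),
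\begin{equation}\label{inC}
\eps_c(\hat a)=g(c,a),\qquad D(u,v)(y)=\hat u\,\eps_v(y)-\hat v\,\eps_u(y),\qquad \widehat{D(u,v)c}=-\eps_c(\hat u\hat v).
\end{equation}

For an even $c\in G\otimes J$, the derivation $\eps_c$ is odd. For $y\in\cC$ and $a\in J$ we write
\[y_i=\eps_c^i(y),\qquad a_i=\eps_c^i(\hat a).\]

\begin{Lem}
For $u,v\in J$, $b=\hat u\hat v$ and homogeneous $a\in J$ we have
\begin{gather}
\eps_v(g(c,c))=-2v_2,\label{jac}\\
a_2b_1-(-1)^{p(a)}a_1b_2+a_0b_3=0.\label{key}
\end{gather}
\end{Lem}
\begin{proof}
By the rule of signs we may assume that all variables are even. Since $D=D(u,v)$ maps $g(c,c)$ to $2g(Dc,c)$, formulas (\ref{inC}) give
\[\hat u\,\eps_v(g(c,c))-\hat v\,\eps_u(g(c,c))=-2\eps_c^2(\hat u\hat v)=2\hat vu_2-2\hat uv_2.\]
Now (\ref{jac}) follows by cancellation.

Let $\partial\in\cQ^1$ and $w=\partial c$. Applying (\ref{gc}) twice, we get
\[(g(c,a)g(c,a')\partial)(c)=D(D(w,a')c,\,a)c.\]
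The left side is symmetric in $a,a'$. Since $\widehat{D(w,a)c}=\eps_c(\hat a\hat w)$, we obtain
\[0=\eps_c\bigl(\hat a\,\eps_c(\hat a'\hat w)\bigr)-\eps_c\bigl(\hat a'\eps_c(\hat a\hat w)\bigr)=\hat a'\Lambda(a)-\hat a\,\Lambda(a'),\]
where $\Lambda(a)=a_2w_0-a_1w_1+a_0w_2$. By cancellation, $\Lambda=0$. Take $\partial=D(u,v)$, which lies in $\cQ^1$. Then $w_i=-b_{i+1}$, and we get (\ref{key}).
\end{proof}

The linearization of (\ref{jac}) in $c$ says that the cyclic sum of $\eps_a(g(b,c))$ is zero. In particular, $c_2=\eps_c(g(c,c))=0$.

\subsection{Evaluation at a point}
The operator $z=\iota_{c_1}\cdots\iota_{c_j}\eta$ of Lemma \ref{nonnil} is not nilpotent in $\cC$. Indeed,
\[z^{s+n}=\pm(\iota_{c_1}\cdots\iota_{c_j})^nz^s\eta^n,\]
so if $z^s$ vanished in all large arities, then $z$ would be nilpotent on $\cQ$. Hence there is a homomorphism $\chi$ from $\cC$ to a field with $\chi(z)\neq0$. It annihilates the odd elements. We extend the scalars in $J$ and $\cC$ to this field; the identities above remain valid.

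Put $\lambda(a)=\chi(\hat a)$ and $N=\ker\lambda\supseteq J_{\bar0}$. Since $\chi(z)\neq0$, there is an odd $x$ with $\lambda(x)=1$, and $\chi(\cH_j)\neq0$ for some $j\geq1$.

Each $\cH_i$ is stable under $\Inn J$. Suppose that $\chi(\cH_i)=0$. The middle formula of (\ref{inC}), applied first to $D(x,x)$ and then to $D(x,v)$, gives $\chi(\cH_{i+1})=0$. Therefore
\begin{equation}\label{nonzero}
\chi(\cH_0)\neq0,\qquad\chi(\cH_1)\neq0.
\end{equation}
The next lemma contradicts (\ref{nonzero}).

\begin{Lem}\label{point}
We have $\chi(\cH_1)=0$.
\end{Lem}
\begin{proof}
In this proof $a_i$ and $b_i$ denote the images of these elements under $\chi$. They are polynomials of degree $i$ in the even and odd coordinates of $c$. By (\ref{jac}), we must show that $u_2=0$ for all $u\in J$. Put $b=\hat x\hat u$ in (\ref{key}), with $u\in N$ or $u=x$. We get
\begin{equation}\label{R}
a_2u_1=(-1)^{p(a)}a_1u_2\qquad(a\in N,\ u\in J).
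\end{equation}

1) \emph{Suppose that $\chi(g(e,e))\neq0$ for some even $e$.} The polynomials $c_1=\chi(g(c,c))$ and $e_1$ remain nonzero when the odd coordinates are set to zero. So they are not zero divisors. Put $u=c$ in (\ref{R}). Since $c_2=0$, we get $a_2=0$ for all $a\in N$. Then (\ref{R}) with $a=e$ gives $u_2=0$ for all $u$.

2) \emph{Suppose that $\chi(g(J_{\bar0},J_{\bar0}))=0$.} Let $V=J_{\bar1}$. For $b,u,y\in V$ put
\[\omega_u(b)=\chi(\eps_b(\hat u)),\qquad h_y(b,u)=\chi(\eps_y\eps_b(\hat u)).\]
Both expressions are alternating in $b,u$. By (\ref{nonzero}) the form $\omega$ is nonzero, so its rank is at least two.

For even $a$ we have $a_1=0$, so $a_2u_1=0$ for all $u\in V$. The polynomial $a_2$ is odd and quadratic, hence linear in the odd coordinates. It is annihilated by two independent odd linear forms, so $a_2=0$. By (\ref{jac}), its cyclic form, and parity, $\chi(\eps_y(g(b,u)))$ can now be nonzero only if $y,b,u$ are all odd. It remains to prove that $h=0$.

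Take $c\in G_{\bar1}\otimes V$. Up to sign, $u_1$ and $u_2$ become the exterior forms $\omega_u$ and $h_u$ on $V$. Put $N_1=N\cap V$, which is a hyperplane of $V$. For $a\in N_1$, equation (\ref{R}) reads
\begin{equation}\label{R1}
\omega_a\wedge h_y+\omega_y\wedge h_a=0\qquad\text{for all }y\in V.
\end{equation}

\emph{Claim. If $a\in V$ satisfies \textup{(\ref{R1})} and $\omega_a\neq0$, then $h_a=0$.}

Take $v\in V$, and $u\in N_1$ with $\omega_u\neq0$. By (\ref{inC}), the element $\hat u\,\eps_v(\hat u)=\frac12\eps_v(\hat u^2)$ lies in $\hat V$. So there is $r\in V$ with
\[\hat r=\hat u\,\bigl(\eps_v(\hat u)-\omega_u(v)\bigr).\]
Both factors lie in $\ker\chi$. Hence $\omega_r=0$, and the form
\[\phi_y(b):=h_y(b,r)=\sigma(y)\omega_u(b)+\omega_u(y)\sigma(b),\qquad\text{where }\sigma(y)=h_y(v,u),\]
is symmetric in $y,b$. Contracting (\ref{R1}) with $r$, we get
\[\omega_a\wedge\phi_y+\omega_y\wedge\phi_a=0.\]
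For $y=a$ this gives $\phi_a=\mu\omega_a$ with a scalar $\mu$. For general $y$ it then shows that $\phi_y-\mu\omega_y$ is proportional to $\omega_a$, and so vanishes at $a$. Thus
\[\mu\omega_a(y)=\phi_a(y)=\phi_y(a)=\mu\omega_y(a)=-\mu\omega_a(y).\]
Hence $\mu=0$, that is, $\sigma(a)\omega_u+\omega_u(a)\sigma=0$. Evaluating at $a$, we get $\sigma(a)\omega_u(a)=0$. If $\omega_u(a)=0$, then $\sigma(a)\omega_u=0$. In either case $\sigma(a)=h_a(v,u)=0$.

The radical of $\omega$ has codimension at least two, so the elements $u$ under consideration span $N_1$. An alternating form which annihilates a hyperplane is zero. This proves the claim.

By the claim, $h_a=0$ for all $a\in N_1$. So $y_2=\lambda(y)x_2$ for all $y\in V$. For $v\in V$, choose $y\in V$ with $\hat y=\hat x\,\eps_v(\hat x)$. Then $\lambda(y)=\omega_x(v)$, and applying the derivation $\eps_c^2$ gives
\[y_2=\omega_x(v)x_2+\chi(\eps_c^2\eps_v(\hat x)).\]
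So the last term is zero for all $v$, and $x_3=0$. Now put $a=x$ and $b=\hat x^2$ in (\ref{key}). Here $b_1=2x_1$, $b_2=2x_2$ and $b_3=2x_1x_2+2x_3$. We obtain $6x_1x_2=0$, that is, $\omega_x\wedge h_x=0$.

Since (\ref{R1}) is symmetric in $a$ and $y$, it now holds for all $a\in V$. By the claim, $h=0$.
\end{proof}

Thus our assumption was false, and we have the following result.

\begin{Th}\label{scalar}
The operators $g(a,b)$ act on $\cQ$ as scalars.
\end{Th}
\begin{proof}
We have shown that $\cH_1\cQ=0$. So each $g(a,b)$ supercommutes on $\cQ$ with all operators $\eps$, $\iota$ and $g$. Also $\dim\cQ\leq\max(\aleph_0,\dim J)$. If $g(a,b)$ is even, it is a scalar by Lemma \ref{amitsur}. If it is odd, its square is zero, so it vanishes by irreducibility.
\end{proof}

\section{Classification of simple superalgebras}

\subsection{The case $\cP^3\neq0$}
We keep the assumptions of subsection 5.2.

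\begin{proposition}\label{caseB}
If $\cP^3\neq0$, then $J$ is isomorphic to $J(V,f)$, to $D_t$ with $t\neq0$, or to $K_3$.
\end{proposition}
\begin{proof}
By Theorem \ref{scalar}, $g$ is an even supersymmetric bilinear form on $J$. Let $R=\{y\mid\cQ^1y=0\}$. This is a proper subalgebra, and it contains $Z(J)\subseteq\F1$. For $y\in R$ we have $\iota_y\cQ=0$, whence $g(y,J)=0$. By (\ref{curv}), $R$ is a triple ideal. So $R=Z(J)$ by (H), and (\ref{curv}) gives
\begin{equation}\label{const}
D(a,b)c\equiv g(c,b)a-g(c,a)b\pmod{Z(J)}.
\end{equation}

If a homogeneous $r\notin Z(J)$ satisfied $g(r,J)=0$, then $Z(J)+\F r$ would be a noncentral triple ideal generating an associative subalgebra. This contradicts (H). So $g$ is nondegenerate on $\bar J=J/Z(J)$.

If $\bar J_{\bar0}=0$, then $J_{\bar0}=\F1$ and $J=J(J_{\bar1},f)$. Otherwise choose an even $c$ with $\ell=g(c,\cdot)\neq0$. Since $D(a,a^2)=0$, equation (\ref{const}) gives
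\[\ell(a^2)\,\bar a=\ell(a)\,\overline{a^2}.\]
So, modulo $\ell(a)$, the quadratic polynomial $\ell(a^2)$ is annihilated by all coordinates of $\bar a$.

Suppose that $\dim\bar J_{\bar0}\geq2$ or $\dim\bar J_{\bar1}\geq3$. Then this polynomial is zero modulo $\ell(a)$. Hence $\ell(a^2)=2\nu(a)\ell(a)$ for an even linear form $\nu$, and
\[a^2-2\nu(a)a\in Z(J).\]
If $Z(J)=0$, then $\ker\nu$ is an ideal, so $\dim J=1$ or $J^2=0$. Both are impossible. Thus $J$ is unital, and a linearization gives $\nu(1)=1$. Hence $J=J(V,f)$ with $V=\ker\nu$.

In the remaining case $\dim\bar J_{\bar0}=1$. Then $\dim J_{\bar1}=2$, since this dimension is even and $J$ is not associative. For every even $c\notin Z(J)$, formula (\ref{const}) shows that $L_c^2-L_{c^2}$ acts on $J_{\bar1}$ as the nonzero scalar $-g(c,c)$. By (\ref{cube}), $c^2\neq0$. So $J_{\bar0}$ is $\F e$ or $\F e\oplus\F(1-e)$ for an idempotent $e$. Taking $c=e$ and using (\ref{cube}) again, we get $L_e=\frac12$ on $J_{\bar1}$. Since $J$ is simple, it is $K_3$ or $D_t$ with $t\neq0$.
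\end{proof}

\subsection{The case $\cP^3=0$}

\begin{proposition}\label{caseA}
Suppose that $\cP^3=0$, and let $\{\,,\}$ be a nonzero even bracket on $J$. Then the product $ab+\{a,b\}$ is quasiassociative.
\end{proposition}
\begin{proof}
The Jacobiator of the bracket lies in $\cP^3$, so the Jacobi identity holds. By Lemma \ref{eps}, $\Inn J$ annihilates the bracket. Hence
\[\delta_{D(a,b)c}=[D(a,b),\delta_c]=-D(\{c,a\},b)-D(\{b,c\},a).\]
By (\ref{cyc}), the cyclic sum of the left side is zero. So the cyclic sum of $D(\{a,b\},c)$ is zero, and
\begin{equation}\label{dD}
\delta_{D(a,b)c}=D(\{a,b\},c).
\end{equation}

For $w=D(a,b)c$ put $w'=\{\{a,b\},c\}$. Applying (\ref{dD}) twice, we get $\delta_{\{w,d\}}=D(w',d)$. So $w\mapsto w'$ induces a well-defined linear map $\mu$ from $\bar T=(T+Z(J))/Z(J)$ to $J/Z(J)$. It satisfies
\[\mu(D(w,d)y)=\{\{w,d\},y\}=D(\mu w,d)y.\]
The triple ideal $T$ is noncentral by Lemma \ref{center}. By (H) and Lemma \ref{herstein}, $T=D(T,J)J$, and $\bar T$ is irreducible under the operators $w\mapsto D(w,d)y$. So $\mu$ is an endomorphism of an irreducible module, and it is a scalar by Lemma \ref{amitsur}. The derivation $\delta_{\{a,b\}}-\mu D(a,b)$ has central values. By Lemma \ref{center},
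\[\delta_{\{a,b\}}=\mu D(a,b).\]

By (\ref{dD}), the span of $\{J,J\}$ is a triple ideal, and it is noncentral by Lemma \ref{center}. If $\mu=0$, it lies in the proper subalgebra $\{a\mid\delta_a=0\}$, contrary to (H). So there is $s\in\F$ with $s^2\mu=1$. Put $a*b=ab+s\{a,b\}$. The Leibniz and Jacobi identities give
\[(a*c)*b-a*(c*b)=-D(a,b)c+s^2\{\{a,b\},c\}=0.\]
The product $ab+\{a,b\}$ is the $\lambda$-mutation of $*$, where $(2\lambda-1)s=1$.
\end{proof}

\subsection{The classification theorem}
We now drop the assumptions of subsection 5.2.

\begin{Th}\label{main}
Let $U$ be a simple noncommutative Jordan superalgebra of arbitrary dimension over a field of characteristic $\neq2,3$, and let $\Gamma$ be its centroid. Then one of the following holds$:$\\
$1)$ $U$ is supercommutative$;$\\
$2)$ $U^{(+)}$ is associative$;$\\
$3)$ $U$ is quasiassociative over $\Gamma;$\\
$4)$ $U\cong U(V,f,\star)$, where $V$ is a superspace over $\Gamma$ of dimension at least two$;$\\
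$5)$ over an extension of $\Gamma$, $U$ becomes $D_t(\alpha,\beta,\gamma)$ with $t\neq0$, or $K_3(\alpha,\beta,\gamma);$\\
$6)$ $U\cong K(A,E,\kappa)$, where $A\oplus E$ is a simple twisted Kantor double.\\
Conversely, the superalgebras in $4)$--$6)$ are simple, as are the mutations $A^{(\lambda)}$, $\lambda\neq\frac12$, of simple associative superalgebras.
\end{Th}
\begin{proof}
Suppose that 1) and 2) fail. By Theorem \ref{simple}, $J=U^{(+)}$ is central simple over $\Gamma$. Let $\Omega\supseteq\Gamma$ be algebraically closed, with $|\Omega|>\max(\aleph_0,\dim_\Gamma J)$. Then $J_\Omega=\Omega\otimes_\Gamma J$ is central simple. If $J_\Omega$ is $D_t$ or $K_3$, then 5) holds by Lemma \ref{small}. Assume that it is neither.

Suppose that (H) fails for $J_\Omega$. By Proposition \ref{double} and Theorem \ref{kantor}, $J_\Omega=A'\oplus E'$ is a twisted Kantor double and the bracket is standard. The space $J\cap A'$ is a triple ideal and a proper subalgebra of $J$. It contains $\{J,J\}$, so it is noncentral by Lemma \ref{center}. Hence Proposition \ref{double} and Theorem \ref{kantor} apply to $J$ itself, and 6) holds.

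Suppose that (H) holds for $J_\Omega$. By Propositions \ref{caseB} and \ref{caseA}, either 3) holds or $J_\Omega=J(V',f')$. In the second case $J$ is unital. The projection $\nu\colon J_\Omega\to\Omega1$ satisfies $a^2-2\nu(a)a\in\Omega1$ for even $a$, so it takes values in $\Gamma$ on $J$. Thus $J=J(V,f)$ over $\Gamma$, and $\dim V\geq2$ because $J$ is not associative.

For $v,w\in V$ we have
\[0=\tfrac12\{v,w^2\}=w\{v,w\}.\]
Its component in $V$ gives $\nu(\{v,w\})w=0$, whence $\{V,V\}\subseteq V$. Its scalar component then gives $f(\{v,w\},w)=0$. So 4) holds, with $v\star w=\{v,w\}$.

For the converse, note that in 4)--6) the symmetrized superalgebra is already simple, and that a mutation with $\lambda\neq\frac12$ does not change the ideals.
\end{proof}

In terms of brackets, the theorem has the following consequence.

\begin{Cor}
Let $J$ be a central simple nonassociative Jordan superalgebra over a field of characteristic $\neq2,3$. Suppose that $J$ admits a nonzero generic Poisson bracket. Then $J$ is a twisted Kantor double, or a superalgebra $J(V,f)$, or becomes, after an extension of scalars, one of $D_t$, $K_3$ and $A^{(+)}$ with $A$ associative.
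\end{Cor}

\begin{Remark}
Theorem \ref{kantor} makes no assumption on the type of the Jordan bracket. In particular, for $p>3$ it determines the brackets on all central simple finite-dimensional Kantor doubles of characteristic $p$, including those which are neither of Poisson nor of vector type (compare \cite{PS3}).
\end{Remark}

\begin{Remark}
We have not described the classes 1) and 2) further. The first is the class of simple Jordan superalgebras, and the second contains every simple superanticommutative superalgebra. Characteristic $3$ is not covered: we divide by $3$ in Lemma \ref{skew}, in Theorem \ref{kantor} and in section 6.
\end{Remark}

\end{document}
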